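# Omega-categories and sums of atoms: a short proof of Steiner's theorem

Claude

*Autonomous unpublished manuscript*

Classification: 18N30

## Abstract

Steiner's theorem identifies the strict omega-categories having loop-free atomic bases with the augmented directed complexes having loop-free unital bases. We give a simpler proof of the full theorem. Each cell of the omega-category associated to such a complex is an integer combination of atoms. We show that it can be built from atoms with the first $n$ composition operations exactly when its coefficients in dimensions $n$ and above are nonnegative. The theorem then follows by induction on the number of composition operations allowed, with no need to put composites into a standard form or to permute their factors.

## 1. Introduction

Our subject is the description of strict $\omega$-categories by chain complexes. Following combinatorial constructions such as those of Johnson [7] and Street [9], Steiner [8] introduced an adjunction between $\omega$-categories and augmented directed complexes. His main result, [8, Theorem 5.11], is that it becomes an equivalence on the objects with suitable loop-free bases. Later accounts quote his results; see Ara et al. [1], Ara–Gagna–Ozornova–Rovelli [2] and Campbell [3]. Related freeness theorems for other structures are due to Forest [5] and Hadzihasanovic [6].

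The difficulty is to show that each cell is a composite of atoms, and that the composite is unique up to the axioms. Steiner does this by breaking a cell into factors with one high-dimensional atom each, putting an arbitrary composite into a matching standard form, and permuting the factors.

We use a different induction. At the $n$th stage we consider everything that can be built from generators of all dimensions with the operations $\#_0,\ldots,\#_{n-1}$. Membership of this class turns out to be a condition on the signs of some coefficients. The condition shows that two members of the class which are composed by $\#_n$, and which do not interact, merge into a single member. Uniqueness follows quickly. No result of [8] is assumed; the calculations that we take from that paper are proved again and are identified in Section 6.

Sections 2 and 3 recall the adjunction and the definitions of bases. The proof occupies Section 4, on the existence of composites, and Section 5, on their uniqueness. Section 6 compares it with earlier work.

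## 2. The adjunction

The material in this section and the next is due to Steiner [8]. Throughout, $\alpha$ and $\beta$ denote signs.

**Definition 2.1.** An *$\omega$-category* is a set $C$ which, for each $n\ge0$, is the set of morphisms of a category. In the $n$th category, the source and target identities of $x$ are written $d^-_nx$ and $d^+_nx$, the composite $x\#_ny$ exists when $d^+_nx=d^-_ny$, and the set of identities is written $C_n$. We require that $C=\bigcup_nC_n$ and that, for $m<n$,
$$d^\beta_md^\alpha_n=d^\alpha_nd^\beta_m=d^\beta_m,\qquad d^\alpha_n(x\#_my)=d^\alpha_nx\,\#_m\,d^\alpha_ny,$$
$$(x\#_ny)\#_m(x'\#_ny')=(x\#_mx')\#_n(y\#_my'),$$
whenever the left sides exist. The last equation is the *interchange law*. Morphisms are functions preserving all the operations.

The sets $C_0\subset C_1\subset\cdots$ are sub-$\omega$-categories, and a bijective morphism is an isomorphism.

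**Definition 2.2.** An *augmented directed complex* is a chain complex $K$ of abelian groups $K_0,K_1,\ldots$, with an augmentation $\varepsilon\colon K_0\to\mathbf Z$ and chosen submonoids $K_n^*\subset K_n$. Morphisms are chain maps respecting the augmentations and the submonoids.

**Definition 2.3.** For an $\omega$-category $C$, let $(\lambda C)_n$ be the abelian group with a generator $[x]_n$ for each $x\in C_n$ and with relations $[x\#_my]_n=[x]_n+[y]_n$ for $m<n$. Let $(\lambda C)^*_n$ consist of the sums of generators, and put
$$\partial[x]_{n+1}=[d^+_nx]_n-[d^-_nx]_n,\qquad \varepsilon[x]_0=1.$$

The boundary respects the relation for $\#_n$ by cancellation, and those for lower compositions because $d_n^\alpha$ preserves them. Thus $\lambda C$ is an augmented directed complex. If $x\in C_{n-1}$ then $x=x\#_{n-1}x$, so $[x]_n=0$.

**Definition 2.4.** For an augmented directed complex $K$, let $\mu K$ be the abelian group of finitely supported sequences $x=(x^-_0,x^+_0,x^-_1,x^+_1,\ldots)$ whose *entries* $x^\alpha_n\in K_n$ satisfy $\partial x^\alpha_{n+1}=x^+_n-x^-_n$. It is an $\omega$-category under
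$$d^\alpha_nx=(x^-_0,x^+_0,\ldots,x^-_{n-1},x^+_{n-1},x^\alpha_n,x^\alpha_n,0,0,\ldots),\qquad x\#_ny=x+y-d^+_nx.$$
The elements with all $x^\alpha_n\in K^*_n$ and with $\varepsilon x^\alpha_0=1$ form a sub-$\omega$-category $\nu K$.

The operators $d^\alpha_n$ on $\mu K$ are additive, and $(\mu K)_n$ is the subgroup of sequences vanishing above degree $n$. Every $x\in\mu K$ satisfies $\varepsilon x^-_0=\varepsilon x^+_0$. The entries of a composite are
$$(x\#_my)^-_n=x^-_n,\quad (x\#_my)^+_n=y^+_n\quad(n\le m),\qquad (x\#_my)^\alpha_n=x^\alpha_n+y^\alpha_n\quad(n>m).\tag{1}$$

**Proposition 2.5.** *The functor $\lambda$ is left adjoint to $\nu$. The unit $\eta\colon C\to\nu\lambda C$ and counit $\pi\colon\lambda\nu K\to K$ are given by*
$$(\eta x)^\alpha_n=[d^\alpha_nx]_n,\qquad \pi[x]_n=x^-_n=x^+_n.$$

*Proof.* If $x\in C_p$ then $\eta x$ vanishes above degree $p$. It follows from the definitions that $\eta x\in\nu\lambda C$ and that $\eta$ commutes with the $d^\alpha_n$. In $C$ we have $d^-_n(x\#_my)=d^-_nx$ and $d^+_n(x\#_my)=d^+_ny$ for $n\le m$, while $[d^\alpha_n(x\#_my)]_n=[d^\alpha_nx]_n+[d^\alpha_ny]_n$ for $n>m$. By (1), $\eta$ preserves composites.

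By (1) again, $\pi$ respects the defining relations of $\lambda\nu K$. It preserves boundaries, augmentations and submonoids by Definition 2.4. Both maps are natural. The triangle identities are the equations $\pi[\eta x]_n=[x]_n$ for $x\in C_n$ and $\pi[d^\alpha_nx]_n=x^\alpha_n$ for $x\in\nu K$, which hold by inspection. ∎

## 3. Bases

**Definition 3.1.** A *basis* for an augmented directed complex $K$ is a graded set $B$ whose part in degree $n$ freely generates the abelian group $K_n$ and generates the monoid $K^*_n$. The degree of $b\in B$ is called its *dimension* and written $|b|$.

Given a basis, we order $K_n$ coefficientwise, so that $K^*_n$ is the set of nonnegative chains. The basis elements are the minimal non-zero members of the $K^*_n$; hence the basis is unique and is preserved by isomorphisms. We write $p\wedge q$ for the coefficientwise minimum. Thus $p\wedge q=0$ means that $p$ and $q$ are nonnegative with disjoint supports, and
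$$w\ge p,\quad w\ge q,\quad p\wedge q=0\quad\Longrightarrow\quad w\ge p+q.\tag{2}$$
We define $\partial^\pm c$ by $\partial c=\partial^+c-\partial^-c$ and $\partial^-c\wedge\partial^+c=0$.

**Definition 3.2.** The *atom* $\langle b\rangle$ of a basis element $b$ is the sequence whose entries are zero above degree $|b|$, equal to $b$ in degree $|b|$, and given by $\langle b\rangle^\alpha_n=\partial^\alpha\langle b\rangle^\alpha_{n+1}$ for $n<|b|$. Its *dimension* is $|b|$.

Downward induction gives $\partial\langle b\rangle^-_{n+1}=\partial\langle b\rangle^+_{n+1}=\langle b\rangle^+_n-\langle b\rangle^-_n$. Consequently $\langle b\rangle$ is the unique $x\in(\mu K)_{|b|}$ such that
$$x^\alpha_{|b|}=b,\qquad x^-_n\wedge x^+_n=0\ \text{ for } n<|b|.\tag{3}$$
All entries of an atom are nonnegative. In a *sum of atoms* we allow repeated terms, and we allow the empty sum.

**Definition 3.3.** A basis $B$ for $K$ is

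(i) *unital* if all its atoms belong to $\nu K$, that is, if $\varepsilon\langle b\rangle^\alpha_0=1$ for all $b$;

(ii) *loop-free* if for each $n$ it has a partial order $\le_n$ in which $|a|,|b|>n$ and $\langle a\rangle^+_n\wedge\langle b\rangle^-_n\ne0$ imply $a<_nb$;

(iii) *strongly loop-free* if it has a partial order $\preceq$ in which each of $a\le\partial^-b$ and $b\le\partial^+a$ implies $a\prec b$.

Condition (iii) implies (ii), with every $\le_n$ equal to $\preceq$. To see this, let $c\le\langle b\rangle^-_n$ be a basis element, with $n<|b|$. Then $c\le\partial^-c'$ for some basis element $c'\le\langle b\rangle^-_{n+1}$, so $c\prec b$ by downward induction on $n$. Dually, $c\le\langle a\rangle^+_n$ with $n<|a|$ gives $a\prec c$.

Loop-freeness will be used only in the following form.

**Proposition 3.4.** *If the basis is loop-free and $t$ is a non-empty sum of atoms of dimension greater than $n$, then $t$ has a term $\langle a\rangle$ such that $t^+_n\wedge\langle a\rangle^-_n=0$.*

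*Proof.* Among the terms of $t$, take one with $a$ minimal for $\le_n$. ∎

**Definition 3.5.** Let $E$ be a subset of an $\omega$-category $C$, with a dimension $|e|\ge0$ attached to each member. We say that $E$ *composition-generates* $C$ if, for each $n$, the closure of $\{e\in E:|e|\le n\}$ under the composition operations is $C_n$. Such a set is a *basis* if $e\mapsto[e]_{|e|}$ is a bijection from $E$ to a basis for $\lambda C$. A basis $E$ is *atomic* if $[d^-_ne]_n\wedge[d^+_ne]_n=0$ whenever $n<|e|$. It is *loop-free* or *strongly loop-free* when the basis for $\lambda C$ is so.

## 4. Composites of atoms

In this section $K$ has a loop-free unital basis, and $A\subset\nu K$ is its set of atoms. We begin with some linear algebra.

**Proposition 4.1.** *The atoms of dimension at most $n$ are a basis for the abelian group $(\mu K)_n$. Hence $A$ is a basis for the abelian group $\mu K$.*

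*Proof.* The two entries of $x\in(\mu K)_n$ in degree $n$ are equal. There is therefore exactly one integer combination of $n$-dimensional atoms whose difference from $x$ vanishes in degrees $n$ and above. Now use induction on $n$. ∎

We can thus write each $x\in\mu K$ uniquely as $\sum_bx(b)\langle b\rangle$, with integer coefficients $x(b)$. We put
$$t_nx=\sum_{|b|>n}x(b)\langle b\rangle,$$
so that $t_n$ is an additive projection with kernel $(\mu K)_n$.

**Proposition 4.2.** *The following hold in $\mu K$.*

(i) *If $x=y\#_mz$ with $m\le n$, then $t_nx=t_ny+t_nz$.*

(ii) *If $x=y\#_nz$, then $y$ and $z$ are determined by $x$ and $t_ny$.*

(iii) *For every $x$,*
$$x^-_n-(t_nx)^-_n=x^+_n-(t_nx)^+_n=\sum_{|b|=n}x(b)\,b.$$

*Proof.* Part (i) holds because $d^+_my\in(\mu K)_n$. In (ii) we have
$$y-t_ny=d^-_n(y-t_ny)=d^-_n(x-t_ny),\qquad z=x-y+d^+_ny.$$
For (iii), take the entries in degree $n$ of $x-t_nx=\sum_{|b|\le n}x(b)\langle b\rangle$. ∎

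Next we introduce two filtrations, one by operations and one by signs.

**Definition 4.3.** For a subset $E$ of an $\omega$-category, $E^{(n)}$ is the closure of $E$ under the operations $\#_m$ with $m<n$; in particular $E^{(0)}=E$. We also put
$$P^{(n)}=\{\,x\in\nu K: x(b)\ge0\text{ whenever }|b|\ge n\,\}.$$

An element $x$ of $\nu K$ lies in $P^{(n+1)}$ exactly when $t_nx$ is a sum of atoms. For such an $x$, and for either sign $\alpha$, Proposition 4.2(iii) gives
$$x\in P^{(n)}\iff x^\alpha_n\ge(t_nx)^\alpha_n.\tag{4}$$

**Theorem 4.4.** *For every $n\ge0$ we have $A^{(n)}=P^{(n)}$.*

*Proof.* The set $P^{(n)}$ contains $A$, and by Proposition 4.2(i) it is closed under $\#_m$ for $m<n$. So $A^{(n)}\subset P^{(n)}$. We prove the reverse inclusion by induction on $n$. An element of $P^{(0)}$ is a sum of atoms, and applying the augmentation shows that the sum has exactly one term.

Suppose that $P^{(n)}=A^{(n)}$ and let $x\in P^{(n+1)}$. Then $t=t_nx$ is a sum of $k$ atoms for some $k$, and we show that $x\in A^{(n+1)}$ by induction on $k$. If $k=0$ then $x\in P^{(n)}=A^{(n)}$ by (4).

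If $k>0$, choose a term $\langle a\rangle$ of $t$ as in Proposition 3.4. By Proposition 4.2(iii),
$$x^-_n+t^+_n=x^+_n+t^-_n.$$
This chain is at least $t^+_n$ and at least $\langle a\rangle^-_n$, so (2) gives $x^-_n\ge\langle a\rangle^-_n$. Put
$$y=\langle a\rangle+d^-_n(x-\langle a\rangle),\qquad z=d^+_n\langle a\rangle+(x-\langle a\rangle).$$
Then $d^+_ny=d^-_nz$ and $x=y\#_nz$ in $\mu K$.

We check that $y,z\in\nu K$. Below degree $n$ their entries are those of $x$. Above degree $n$ their entries are those of $\langle a\rangle$ and $t-\langle a\rangle$ respectively, and these are sums of atoms. In degree $n$,
$$y^-_n=x^-_n,\qquad y^+_n=z^-_n=x^-_n-\langle a\rangle^-_n+\langle a\rangle^+_n,\qquad z^+_n=x^+_n.$$
So all entries are nonnegative. The augmentations are $1$ because $y^-_0=x^-_0$ and $z^+_0=x^+_0$.

Since $t_ny=\langle a\rangle$ and $y^-_n\ge\langle a\rangle^-_n$, we get $y\in P^{(n)}=A^{(n)}$ from (4). Since $t_nz$ is a sum of $k-1$ atoms, $z\in A^{(n+1)}$. Hence $x\in A^{(n+1)}$. ∎

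**Corollary 4.5.** *The atoms composition-generate $\nu K$.*

*Proof.* Composites of atoms of dimension at most $n$ lie in $(\nu K)_n$. Conversely, if $x\in(\nu K)_n$ then $t_nx=0$, so $x\in P^{(n)}=A^{(n)}$ by (4). Write $x$ as a composite of atoms under the $\#_m$ with $m<n$. By Proposition 4.2(i), the factors of dimension greater than $n$ add up to $t_nx=0$, so there are none. ∎

**Example 4.6.** Take vertices $p,q,r$, edges $f,f',f''\colon p\to q$ and $g,g'\colon q\to r$, and two-dimensional basis elements $a\colon f\Rightarrow f'$, $b\colon g\Rightarrow g'$ and $c\colon f'\Rightarrow f''$. Then
$$\langle a\rangle\#_1\langle c\rangle=\langle a\rangle+\langle c\rangle-\langle f'\rangle,\qquad (\langle a\rangle\#_0\langle g\rangle)\#_1(\langle f'\rangle\#_0\langle b\rangle)=\langle a\rangle+\langle b\rangle-\langle q\rangle.$$
The first element has a negative coefficient in dimension one, so it cannot be built with $\#_0$ alone. The second has no such coefficient, and indeed it equals $\langle a\rangle\#_0\langle b\rangle$.

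## 5. The equivalence

Uniqueness of composites is expressed by the following statement, which is Theorem 5.7 of [8].

**Theorem 5.1.** *Suppose that $K$ has a loop-free unital basis with set of atoms $A$, and that $E$ composition-generates an $\omega$-category $C$. If a morphism $\theta\colon C\to\nu K$ carries $E$ bijectively onto $A$, preserving dimensions, then $\theta$ is an isomorphism.*

The proof uses two lemmas, in which these hypotheses are in force. Since the elements of $C_n$ are identities for $\#_m$ when $m\ge n$, we have
$$C_n\subset E^{(n)}.$$
For $\xi\in C$ we abbreviate $t_n\theta\xi$ to $T_n\xi$. If $\xi$ is a composite of generators under $\#_0,\ldots,\#_n$, then by Proposition 4.2(i) $T_n\xi$ is the sum of the atoms $\theta e$ over the factors $e$ of dimension greater than $n$.

The first lemma is a direct use of the interchange law.

**Lemma 5.2.** (i) *Every element of $E^{(n+1)}$ is a $\#_n$-composite of one or more elements of $E^{(n)}$.*

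(ii) *If $\gamma\in E^{(n)}$ and $T_n\gamma=u+v$, where $u$ and $v$ are sums of atoms, then $\gamma=\gamma'\#_n\gamma''$ with $\gamma',\gamma''\in E^{(n)}$, $T_n\gamma'=u$ and $T_n\gamma''=v$.*

*Proof.* (i) The set of such composites contains $E$ and is closed under $\#_n$. Suppose that two of them are $\#_m$-composable with $m<n$. We can give them the same length by appending identities from $C_n$, and then
$$(\gamma_1\#_n\cdots\#_n\gamma_l)\#_m(\delta_1\#_n\cdots\#_n\delta_l)=(\gamma_1\#_m\delta_1)\#_n\cdots\#_n(\gamma_l\#_m\delta_l).$$
So the set is closed under $\#_m$ as well.

(ii) We use induction on the length of an expression for $\gamma$. If $\gamma\in E$ then $u=0$ or $v=0$, and we take $d^-_n\gamma\,\#_n\,\gamma$ or $\gamma\,\#_n\,d^+_n\gamma$ accordingly. Otherwise $\gamma=\gamma_1\#_m\gamma_2$, with $m<n$ and with shorter expressions for the $\gamma_i$. Share out the terms of $u$ and $v$ so that $u=u_1+u_2$, $v=v_1+v_2$ and $T_n\gamma_i=u_i+v_i$. Splitting each $\gamma_i$ correspondingly gives
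$$\gamma=(\gamma_1'\#_n\gamma_1'')\#_m(\gamma_2'\#_n\gamma_2'')=(\gamma_1'\#_m\gamma_2')\#_n(\gamma_1''\#_m\gamma_2''),$$
which is a splitting of the required kind. ∎

The second lemma merges two factors into one.

**Lemma 5.3.** *Assume that $\theta$ maps $E^{(n)}$ bijectively onto $A^{(n)}$. If $\gamma,\sigma\in E^{(n)}$ are $\#_n$-composable and $(T_n\gamma)^+_n\wedge(T_n\sigma)^-_n=0$, then $\gamma\#_n\sigma\in E^{(n)}$.*

*Proof.* Put $y=\theta\gamma$, $z=\theta\sigma$, $x=y\#_nz$, $u=t_ny$ and $v=t_nz$. Then $t_nx=u+v$ is a sum of atoms. Since $y,z\in P^{(n)}$, the chain $y^+_n=z^-_n$ is at least $u^+_n$ and at least $v^-_n$, by (4). Proposition 4.2(iii) and (2) now give
$$x^-_n-(t_nx)^-_n=y^-_n-u^-_n-v^-_n=y^+_n-u^+_n-v^-_n\ge0.$$
So $x\in P^{(n)}=A^{(n)}$, and $x=\theta\delta$ for some $\delta\in E^{(n)}$.

By Lemma 5.2(ii), $\delta=\gamma'\#_n\sigma'$ with $\gamma',\sigma'\in E^{(n)}$ and $T_n\gamma'=u$. By Proposition 4.2(ii), $\theta\gamma'=y$ and $\theta\sigma'=z$. Injectivity on $E^{(n)}$ gives $\gamma'=\gamma$ and $\sigma'=\sigma$, so $\gamma\#_n\sigma=\delta\in E^{(n)}$. ∎

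*Proof of Theorem 5.1.* We have increasing unions $C=\bigcup E^{(n)}$ and, by Corollary 4.5, $\nu K=\bigcup A^{(n)}$. It is therefore enough to show that $\theta\colon E^{(n)}\to A^{(n)}$ is bijective for all $n$. For $n=0$ this is the hypothesis. Assume it for $n$.

If $\theta\xi\,\#_m\,\theta\zeta$ exists with $m\le n$, then $d^+_m\xi$ and $d^-_m\zeta$ are elements of $C_n\subset E^{(n)}$ with the same image, so $\xi\#_m\zeta$ exists. Thus $\theta E^{(n+1)}$ contains $A$ and is closed under $\#_0,\ldots,\#_n$, and it equals $A^{(n+1)}$.

Now let $x\in A^{(n+1)}$, with $t_nx$ a sum of $k$ atoms, and let $\xi\in E^{(n+1)}$ satisfy $\theta\xi=x$. We show by induction on $k$ that $x$ determines $\xi$. If $k=0$, then $\xi$ is a composite of generators of dimension at most $n$. Hence it lies in $C_n\subset E^{(n)}$, where $\theta$ is injective.

If $k>0$, fix a term $\langle a\rangle$ of $t_nx$ as in Proposition 3.4; this choice does not involve $\xi$. By Lemma 5.2(i) we can write
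$$\xi=\gamma_1\#_n\cdots\#_n\gamma_l,\qquad\gamma_j\in E^{(n)},$$
and $\langle a\rangle$ is then a term of some $T_n\gamma_i$. Choose the factorisation and the index $i$ so that $i$ is as small as possible. By Lemma 5.2(ii), $\gamma_i=\sigma\#_n\gamma'$ with $\sigma,\gamma'\in E^{(n)}$ and $T_n\sigma=\langle a\rangle$.

Suppose that $i>1$. Since $0\le(T_n\gamma_{i-1})^+_n\le(t_nx)^+_n$, the choice of $a$ and Lemma 5.3 give $\gamma_{i-1}\#_n\sigma\in E^{(n)}$. Replacing the factors $\gamma_{i-1},\gamma_i$ by $\gamma_{i-1}\#_n\sigma,\gamma'$ then contradicts the minimality of $i$.

So $i=1$, and $\xi=\sigma\#_n\zeta$ with $\zeta\in E^{(n+1)}$. By Proposition 4.2(ii), $\theta\sigma$ and $\theta\zeta$ are determined by $x$ and $a$. The first determines $\sigma$, because $\sigma\in E^{(n)}$. The second determines $\zeta$, because $T_n\zeta$ is a sum of $k-1$ atoms. Hence $x$ determines $\xi$. ∎

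We can now deduce Steiner's theorem.

**Theorem 5.4.** *The functors $\lambda$ and $\nu$ give an adjoint equivalence between the full subcategory of $\omega$-categories having loop-free atomic bases and the full subcategory of augmented directed complexes having loop-free unital bases. The equivalence matches the $\omega$-categories having strongly loop-free atomic bases with the complexes having strongly loop-free unital bases.*

*Proof.* Let $K$ have a loop-free unital basis. By Corollary 4.5, each $x\in(\nu K)_n$ is a composite of atoms of dimension at most $n$, and only the $\#_m$ with $m<n$ are needed. So $[x]_n$ is a sum of elements $[\langle b\rangle]_n$ with $|b|=n$. These elements therefore generate both the group $(\lambda\nu K)_n$ and the monoid $(\lambda\nu K)^*_n$. Since $\pi[\langle b\rangle]_n=b$, they form a basis and $\pi\colon\lambda\nu K\to K$ is an isomorphism. The atoms are thus a loop-free basis for $\nu K$. This basis is atomic by (3), because $\pi[d^\alpha_n\langle b\rangle]_n=\langle b\rangle^\alpha_n$.

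Let $C$ have a loop-free atomic basis $E$. By definition, the $[e]_{|e|}$ form a loop-free basis for $\lambda C$. For $e\in E$ the element $\eta e$ lies in $(\nu\lambda C)_{|e|}$, and by atomicity it satisfies (3) with $b=[e]_{|e|}$. Hence $\eta e=\langle[e]_{|e|}\rangle$. It follows that the basis for $\lambda C$ is unital, and that $\eta$ carries $E$ bijectively onto the atoms, preserving dimensions. Theorem 5.1 shows that $\eta\colon C\to\nu\lambda C$ is invertible.

So the functors preserve the two subcategories, and the unit and counit are invertible on them. Finally, strongly loop-free bases are loop-free, and strong loop-freeness for $C$ means strong loop-freeness for $\lambda C$. Together with $\lambda\nu K\cong K$, this gives the last assertion. ∎

## 6. Comparison with earlier work

The closest argument, and the simplest earlier proof of Theorem 5.4 that we know, is Steiner's own in [8]. Several of our calculations come from it.

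- Proposition 4.1 is essentially his Proposition 3.3, and Proposition 4.2(ii) is the two-factor case of his Proposition 5.8.
- The splitting $x=y\#_nz$ in Theorem 4.4 is a one-step version of his Proposition 5.1, which is an algebraic form of Street's excision of extremals [9].
- The inequality in Lemma 5.3 extends his Proposition 5.2(iii). The device of lifting an element and comparing two factorisations appears in his Lemma 5.10.
- The deduction of Theorem 5.4 from Corollary 4.5 and Theorem 5.1 is his.

The new ingredients, as far as we know, are the sign criterion of Theorem 4.4 and the induction over the sets $E^{(n)}$. When Steiner treats $\#_n$, his inductive hypothesis covers the elements $x$ for which $t_nx$ is zero or a single atom. That class is not closed under the lower compositions, as the second element of Example 4.6 shows. His proof therefore needs a standard form for arbitrary composites, and a decomposition index with matching decompositions in $\nu K$. It also needs a further decomposition along $\#_{n-1}$ in order to transpose neighbouring factors.

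The class $A^{(n)}$ is larger, and is closed under the lower compositions by construction. As a result, the standard form of [8, Proposition 4.2] gives way to the two uses of interchange in Lemma 5.2. The decomposition results of [8, Propositions 5.1, 5.4, 5.5 and 5.9] give way to Theorem 4.4. The reordering of factors gives way to one merger in a minimal factorisation.

There are analogues of parts of the argument elsewhere. Moving a letter into the earliest possible block of independent letters is familiar from the normal form of Cartier and Foata [4] for partially commutative monoids. Factorisations along a single operation appear as layerings in the work of Hadzihasanovic [6], who proves freeness for regular directed complexes with frame-acyclic molecules. Forest [5] proves freeness for torsion-free complexes by way of a gluing theorem, and then shows that these include the complexes with loop-free unital bases. Both authors first develop a combinatorial theory of cells as sets, which is not needed here.
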